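# Plurisubharmonic convexity of universal covers of projective surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a smooth complex projective surface and $\tilde X$ its universal cover. It is now known that $\tilde X$ need not be holomorphically convex, and need not even have a plurisubharmonic exhaustion. We show that plurisubharmonic convexity can fail only on negligible sets. There is always a plurisubharmonic function $\psi$ on $\tilde X$ such that every sequence of distinct deck transformations has a subsequence $\gamma_j$ with $\psi\circ\gamma_j\to+\infty$ outside a pluripolar set. Nothing is assumed about $\pi_1(X)$. This proves, for all surfaces, a potential-theoretic form of the weakened Shafarevich conjecture of Bogomolov and de Oliveira. If $\pi_1(X)$ is infinite and has Kazhdan's property (T), we also obtain a bounded plurisubharmonic function with compactly supported Monge–Ampère measure which tends to zero at infinity in the mean.

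## 1. Introduction

Two questions about the universal cover $\tilde X$ of a smooth projective surface $X$ are studied here. The first is how much convexity $\tilde X$ has when nothing is known about $\Gamma=\pi_1(X)$. The second is how to produce plurisubharmonic (psh) functions on $\tilde X$ when $\Gamma$ has no action from which harmonic maps could supply them. We approach both through the Monge–Ampère operator on $\tilde X$. Either its extremal functions detect the point at infinity, or they are so degenerate that they yield a linear representation of $\Gamma$.

Shafarevich asked whether the universal cover of a projective manifold is holomorphically convex. Katzarkov and Ramachandran [KaRa98] proved this for surfaces with reductive fundamental group, building on [Na90] and [NaRa95]. Eyssidieux [Ey04] treated the reductive case in all dimensions, and the linear case was settled in [EKPR12]. When $\Gamma$ does not have property (T), harmonic maps to Hilbert spaces give holomorphic functions on the cover ([Mo95], [KoSc97], [Mo00]). For arbitrary $\Gamma$ one has the Shafarevich map of Kollár [Ko93] and Campana [Ca94], which does not provide functions. Surfaces with infinite fundamental group and no nontrivial linear representation do exist [HuWu26].

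The answer to Shafarevich's question is negative. As Bogomolov and Katzarkov had suspected [BoKa98], there is a surface whose universal cover contains an infinite connected chain of compact curves [OA26a]. There is also a four-dimensional counterexample whose cover has no compact subvarieties of positive dimension [OA26b]. Every psh function is constant on a connected chain of compact curves, so the surface of [OA26a] has no psh exhaustion on its universal cover. Bogomolov and de Oliveira anticipated such examples and proposed that the failure of convexity is confined to a small set.

**Conjecture** ([BdO04], Conjecture 2.3). *For every projective manifold $X$ there is a proper subvariety $Z$ such that each infinite discrete sequence in $\tilde X$ whose projection does not accumulate on $Z$ admits a holomorphic function unbounded on it.*

They proved this when a nonzero class in the first cohomology of a negative vector bundle vanishes on $\tilde X$. By summing squares of moduli of holomorphic functions, the conjecture would give a psh function $\psi$ with $\psi(\gamma x)\to+\infty$ as $\gamma\to\infty$ in $\Gamma$, for every $x$ not lying over $Z$. We prove a statement of this kind for every surface.

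**Theorem A.** *Let $X$ be a smooth projective surface. There is a psh function $\psi\ge0$ on $\tilde X$ with the following property. Every sequence of distinct elements of $\Gamma$ has a subsequence $\gamma_j$ such that $\psi(\gamma_jx)\to+\infty$ for all $x\in\tilde X$ outside a pluripolar set.*

In particular, the psh hull of a compact subset of $\tilde X$ becomes arbitrarily thin at infinity (Corollary 4.4). The surface of [OA26a] shows that the exceptional set cannot be removed. The theorem fails for non-Kähler surfaces: on the universal cover $\mathbb C^2\setminus\{0\}$ of a Hopf surface, every psh function is bounded above near the origin. Theorem A falls short of the conjecture itself, since it gives a psh function rather than holomorphic ones, and its exceptional set depends on the sequence.

Section 2 gives a criterion for the existence of $\psi$. In its simplest form it says that one bounded psh function with nonzero Monge–Ampère measure is enough. Section 3 shows that such a function exists for nonamenable $\Gamma$, unless $\Gamma$ acts on the disc or the plane. Call a homomorphism from $\Gamma$ to $\operatorname{Aut}(\mathbb D)$ or $\operatorname{Aut}(\mathbb C)$ with infinite image a *planar representation*.

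**Theorem B.** *Let $X$ be a smooth projective surface. Assume that $\Gamma$ is infinite and has property (T), or more generally that it is nonamenable and has no planar representation. Then for every compact $K\subset\tilde X$ there is a psh function $u$ on $\tilde X$ such that:*

*a) $-1\le u<0$, and $u=-1$ on $K$;*

*b) $(dd^cu)^2$ is nonzero and has compact support;*

*c) $u\circ\gamma\to0$ in $L^1_{\rm loc}$ as $\gamma\to\infty$ in $\Gamma$.*

The difficulty in Section 3 is that the psh functions involved are not known to be continuous, so their Levi forms do not directly define a foliation. We use a Hodge index inequality on $\tilde X$ to solve $dd^c$-equations among these functions, and obtain from the solutions either a holomorphic 1-form or a character of $\Gamma$. Section 4 treats the remaining groups and proves Theorem A.

Several ingredients have antecedents. Lemma 2.2 is a variant of an estimate of Błocki [Bl93], and Proposition 2.4 is modelled on Cegrell's theory of finite energy functions on hyperconvex domains [Ce98]. The inequality in Proposition 3.4 is close to the one used by Fornæss and Sibony for harmonic currents [FoSi05]. The passage from degenerate Levi forms to Riemann surfaces follows the pattern of [Gr91] and [NaRa95]. The division into linear, amenable and nonamenable cases also appears in [OA26c].

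## 2. Convexity of universal covers modulo pluripolar sets

### 2.1 Background and notation

Throughout, $X$ is a smooth projective surface and $\Gamma$ is infinite. We write $\omega$ for a Kähler form on $X$ and for its lift to $\tilde X$, and we normalize $d^c$ so that $dd^c=i\partial\bar\partial$. Pluripolar means locally pluripolar.

**Definition 2.1.** *A quasi-exhaustion of $\tilde X$ is a psh function $\psi\ge0$ with the property stated in Theorem A.*

A quasi-psh function $u$ is *$t\omega$-psh* if $t\omega+dd^cu\ge0$. We use the following facts from Bedford–Taylor theory [BT82].

- For locally bounded quasi-psh functions and their differences, the measures $u_0\,dd^cu_1\wedge dd^cu_2$ and $u_0\,du_1\wedge d^cu_2\wedge dd^cu_3$ are defined and do not charge pluripolar sets. They obey the chain rule, the Cauchy–Schwarz inequality and integration by parts. For uniformly bounded $\omega$-psh functions they have locally bounded mass and are continuous along monotone sequences.
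- The largest $t\omega$-psh function $u$ below an upper semicontinuous obstacle satisfies $(t\omega+dd^cu)^2=0$ on every open set where the obstacle is continuous and strictly greater than $u$.
- The limit of a locally bounded increasing sequence of psh functions equals its upper semicontinuous regularization outside a pluripolar set.

Smoothing the distance function with a $\Gamma$-invariant partition of unity gives a proper function on $\tilde X$ with bounded first and second derivatives. Hence for every compact $K$ and every $t>0$ there is a function $\chi$ with

$$\chi\in C_c^\infty(\tilde X),\qquad 0\le\chi\le1,\qquad \chi|_K=1,\qquad dd^c\chi\le t\omega. \tag{2.1}$$

Let $u$ be a locally bounded $t\omega$-psh function on an open set $V$, and suppose that $f=\max(-u,0)$ has compact support in $V$. We put

$$\theta=t\omega+dd^cu,\qquad E(u)=\int f\,\theta^2 .$$

**Lemma 2.2.** *Let $v$ be a psh function on $V$ of oscillation at most $1$. Then:*

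*a) $2\int f\,df\wedge d^cf\wedge dd^cv\le\int f^2\,\theta\wedge dd^cv\le 2E(u)$.*

*b) $\int f^3(dd^cv)^2\le6E(u)$.*

*c) If $S=dd^cw$ with $w$ bounded and psh on $V$, and $g$ is a compactly supported difference of bounded quasi-psh functions, then $\int g^2dd^cv\wedge S\le e\int dg\wedge d^cg\wedge S$.*

*Proof.* Assume $-1\le v\le0$. The chain rule and $dd^cu\le\theta$ give

$$dd^cf^2\ge-2f\theta,\qquad dd^cf^3\ge-3f^2\theta+6f\,df\wedge d^cf. \tag{2.2}$$

The first inequality in a) follows from $\int dd^cf^3\wedge dd^cv=0$. The second one, and b), follow from

$$\int f^2\theta\wedge dd^cv=\int v\,dd^cf^2\wedge\theta\le2E(u),$$

$$\int f^3(dd^cv)^2=\int v\,dd^cf^3\wedge dd^cv\le3\int f^2\theta\wedge dd^cv .$$

For c), integrate $g^2dd^ce^v\wedge S$ by parts:

$$\begin{aligned}\int g^2e^v(dd^cv+dv\wedge d^cv)\wedge S&=-2\int ge^v\,dg\wedge d^cv\wedge S\\&\le\int e^v(g^2dv\wedge d^cv+dg\wedge d^cg)\wedge S .\end{aligned}$$

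Cancel the common term and use $e^{-1}\le e^v\le1$. ∎

### 2.2 Extremal functions

Let $\varphi\ge0$ be a continuous psh function on $\tilde X$ and put $\Omega_c=\{\varphi<c\}$ for $c>0$. The main case is $\varphi=0$, where $\Omega_c=\tilde X$.

Fix $c$ and a nonempty connected open set $U\Subset\Omega_c$. Choose $A>0$ with $A(\varphi-c)\le-1$ on $U$, and let $\beta=A\max(\varphi-c,0)$. For $0\le t\le1$, let $u_t$ be the largest $t\omega$-psh function on $\tilde X$ which is $\le\beta$ everywhere and $\le-1$ on $U$. We call $u=u_0$ the *extremal function* of $U$ in $\Omega_c$.

**Lemma 2.3.** *a) One has $-1\le u_t\le\beta$, with $u_t=-1$ on $U$ and $u_t=\beta$ outside $\Omega_c$. Moreover $u_t$ decreases to $u$ as $t$ decreases to $0$.*

*b) For $t>0$ the function $f_t=\beta-u_t=\max(-u_t,0)$ has compact support.*

*c) The measure $(t\omega+dd^cu_t)^2$ vanishes on $\{u_t<0\}\setminus\bar U$. The numbers $E(u_t)$, $0<t\le1$, are bounded, and*

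$$\limsup_{t\to0}E(u_t)\le(dd^cu)^2(\bar U).$$

*Proof.* The functions $-1$ and $A(\varphi-c)$ are competitors for $u_t$, and the decreasing limit of the $u_t$ is a competitor for $u$. This gives a). For $t>0$ another competitor is $-\chi$, with $\chi$ given by (2.1) for $K=\bar U$. This gives b).

The first assertion of c) holds because the obstacle is continuous off $\bar U$. Thus $E(u_t)\le(t\omega+dd^cu_t)^2(\bar U)$, and the rest follows from the mass bounds and monotone continuity. ∎

The next result says that $u$ is small at infinity, uniformly with respect to all Monge–Ampère measures of bounded functions.

**Proposition 2.4.** *Assume there is a bounded psh function $v$ on $\Omega_{c+1}$ with $(dd^cv)^2(U)>0$. Then for every $\varepsilon>0$ there is a compact set $K$ such that*

$$\int_{\Omega_c\setminus K}|u|^3(dd^cw)^2\le\varepsilon$$

*for all psh functions $w$ on $\Omega_{c+1}$ of oscillation at most $1$.*

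*Proof.* For an open set $W$ with $\bar U\subset W\Subset\tilde X$, let $u_t^W$ be the largest $t\omega$-psh function which is $\le\beta$ everywhere and $\le u_t$ off $\bar W$. Then $u_t^W\ge u_t$, with equality off $\bar W$ and off $\Omega_c$.

As $t$ decreases to $0$, the function $u_t^W$ decreases to a psh function $u^W$, and $(dd^cu^W)^2=0$ on $W\cap\{u^W<0\}$. The functions $u^W$ increase with $W$. Let $h$ be the regularized limit of $u^W$ along an exhaustion of $\tilde X$. Then

$$u\le h\le\beta,\qquad (dd^ch)^2=0\ \text{ on }\{h<0\}.$$

*Claim: Let $S=dd^cw$, with $w$ bounded and psh on $\Omega_{c+1}$. If $dd^ch\wedge S$ vanishes on $\{h<0\}$, then so does $dd^cv\wedge S$.*

Fix $\delta>0$. Let $k=\chi_1(h)$, where $\chi_1\ge0$ is smooth, convex, and positive exactly on $(-\infty,-\delta)$. By the chain rule and the hypothesis, $dd^ck\wedge S\ge0$. For compactly supported differences $\zeta,\zeta'$ of bounded quasi-psh functions on $\Omega_{c+1}$, put

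$$B(\zeta,\zeta')=\int k^2\,d\zeta\wedge d^c\zeta'\wedge S .$$

Integration by parts gives

$$\int d(\zeta k)\wedge d^c(\zeta k)\wedge S=B(\zeta,\zeta)-\int\zeta^2k\,dd^ck\wedge S\le B(\zeta,\zeta).$$

By Lemma 2.2 c),

$$\int\zeta^2k^2\,dd^cv\wedge S\le C\,B(\zeta,\zeta). \tag{2.3}$$

Let $\zeta_t=\chi_2(u_t)$, where $\chi_2$ is smooth, equal to $1$ on $(-\infty,-\delta]$ and to $0$ on $[-\delta/2,\infty)$. By Lemmas 2.2 a) and 2.3 c),

$$B(\zeta_t,\zeta_t)\le C'\int f_t\,df_t\wedge d^cf_t\wedge S\le M,$$

with $M$ independent of $t$.

The function $\zeta_s$ is constant on the open set $\{u_s<-\delta\}$. Since $u\le h$, the sets $D_s=\{h<-\delta\}\setminus\{u_s<-\delta\}$ decrease to the empty set as $s\to0$. For fixed $t$, therefore,

$$B(\zeta_t,\zeta_s)^2\le M\int_{D_s}k^2\,d\zeta_t\wedge d^c\zeta_t\wedge S\longrightarrow0\qquad(s\to0).$$

Given $t_0$ and $m$, we can thus choose $t_0>t_1>\dots>t_m$ with $|B(\zeta_{t_i},\zeta_{t_j})|\le1/m$ for $1\le i<j\le m$. The average $\zeta$ of $\zeta_{t_1},\dots,\zeta_{t_m}$ equals $1$ on $\{u_{t_0}<-\delta\}$, and $B(\zeta,\zeta)\le(M+1)/m$. Letting $m\to\infty$ in (2.3), we see that $k^2dd^cv\wedge S$ vanishes on $\{u_{t_0}<-\delta\}$. The claim follows on letting $t_0\to0$ and then $\delta\to0$.

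Apply the claim with $w=h$. It shows that $dd^cv\wedge dd^ch$ vanishes on $\{h<0\}$, so it can be applied again with $w=v$. Hence $(dd^cv)^2$ vanishes on $\{h<0\}$, and $h$ has a zero in $U$. Since $h\le0$ on $\Omega_c$, the maximum principle gives

$$h=0\ \text{ on }\bar U. \tag{2.4}$$

We now estimate the energy of $u'=u_t^W$. Put $f'=\beta-u'$, $\theta'=t\omega+dd^cu'$ and $\theta=t\omega+dd^cu_t$. We have $dd^cf'\le dd^c\beta+t\omega$, and $u'-u_t$ vanishes on the support of $dd^c\beta$. Therefore

$$\begin{aligned}E(u')-\int f'\theta^2&=\int(u'-u_t)\,dd^cf'\wedge(\theta'+\theta)\\&\le t\int_{\bar W}\omega\wedge(\theta'+\theta)\le C_Wt .\end{aligned}$$

By Lemma 2.3 c), the measure $f'\theta^2$ is carried by $\bar U$. Thus

$$\limsup_{t\to0}E(u_t^W)\le\varepsilon_W:=\int_{\bar U}(-u^W)(dd^cu)^2 .$$

By (2.4), $\varepsilon_W\to0$ as $W$ exhausts $\tilde X$. Finally $f'=f_t$ off $\bar W$, so Lemma 2.2 b) and monotone convergence give $\int_{\Omega_c\setminus\bar W}|u|^3(dd^cw)^2\le6\varepsilon_W$. ∎

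### 2.3 A criterion for the existence of a quasi-exhaustion

**Definition 2.5.** *A continuous psh function $\varphi\ge0$ on $\tilde X$ is admissible if for every $c$ there is a $c'\ge c$ such that $\gamma\Omega_c\subset\Omega_{c'}$ for all $\gamma\in\Gamma$ with $\gamma\Omega_c\cap\Omega_c\neq\emptyset$.*

We use three kinds of admissible functions.

1. The function $\varphi=0$.
2. The pullback of a continuous psh exhaustion $\ge0$ of an intermediate Galois cover. It is admissible because the deck group of that cover acts properly.
3. The function $\|\Phi\|^2$, where $\Phi$ is a pluriharmonic map to a Hilbert space, equivariant for an isometric action of $\Gamma$. Here one can take $c'=9c$.

**Proposition 2.6.** *Let $\varphi$ be admissible. Assume there is a compact set $L$ such that, for all large $c$, some bounded psh function $v$ on $\Omega_c$ satisfies $(dd^cv)^2(L)>0$. Then $\tilde X$ has a quasi-exhaustion.*

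*If moreover $\varphi=0$, the extremal function $u$ of any connected open set $U$ with $L\subset U\Subset\tilde X$ satisfies $u\circ\gamma\to0$ in $L^1_{\rm loc}(\tilde X)$ as $\gamma\to\infty$.*

*Proof.* Let $U\Subset\tilde X$ be a connected open set containing $L$. Choose $b$ with $\bar U\subset\Omega_b$ and put

$$T=\{\gamma\in\Gamma:\gamma\Omega_b\cap\Omega_b\ne\emptyset\}.$$

Choose $c\ge b$ with $\gamma\Omega_b\subset\Omega_c$ for all $\gamma\in T$. Then choose a large $c'$ with $\gamma^{-1}\Omega_{c+1}\subset\Omega_{c'}$ for all $\gamma\in T$. Let $u$ be the extremal function of $U$ in $\Omega_c$. Let $v$ be psh on $\Omega_{c'}$, of oscillation at most $1$, with $(dd^cv)^2(L)>0$.

Proposition 2.4, applied to the functions $w=v\circ\gamma^{-1}$, shows that

$$\int_L|u\circ\gamma|^3(dd^cv)^2\longrightarrow0\qquad(\gamma\to\infty\text{ in }T).$$

Since $u\circ\gamma\le0$ on $U$, this gives $\sup_Lu\circ\gamma\to0$. These functions are then relatively compact in $L^1_{\rm loc}(U)$. By Hartogs' lemma each limit is a nonpositive psh function with a zero in $L$, so it vanishes identically. Hence

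$$u\circ\gamma\to0\ \text{ in }L^1_{\rm loc}(U)\qquad(\gamma\to\infty\text{ in }T). \tag{2.5}$$

If $\varphi=0$, then $T=\Gamma$ and $u\le0$ everywhere, so the same argument gives convergence on all of $\tilde X$.

Carry out this construction for an exhaustion $U_1\Subset U_2\Subset\cdots$ of $\tilde X$, with $b_m\to\infty$. Write $T_m$ and $u^{(m)}$ for the resulting sets and extremal functions, and put

$$\psi=\varphi+\sum_m\big(u^{(m)}+1\big).$$

The $m$-th term is nonnegative and vanishes on $U_m$. So the sum is locally finite and $\psi$ is psh.

Let $\gamma_j$ be distinct elements of $\Gamma$. If $\varphi(\gamma_jx)\to\infty$ for every $x$, there is nothing to prove. Otherwise, after passing to a subsequence, all $\gamma_j$ lie in $T_m$ for all large $m$. By (2.5) and a diagonal argument, we may assume that

$$\sum_j\|u^{(m)}\circ\gamma_j\|_{L^1(U_{m-1})}<\infty\quad\text{for all large }m .$$

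Then $\sum_ju^{(m)}\circ\gamma_j$ is psh on $U_{m-1}$ and not identically $-\infty$. So $u^{(m)}(\gamma_jx)\to0$ for $x\in U_{m-1}$ outside a pluripolar set $P_m$. For $x\notin\bigcup P_m$, infinitely many terms of the series defining $\psi(\gamma_jx)$ tend to $1$. Hence $\psi(\gamma_jx)\to\infty$. ∎

## 3. Bounded plurisubharmonic functions and representations of the fundamental group

This section proves the following result and deduces Theorem B from it.

**Theorem 3.1.** *Assume that $\Gamma$ is nonamenable and that $(dd^cv)^2=0$ for every bounded psh function $v$ on $\tilde X$. Then $\Gamma$ has a planar representation.*

All extremal functions in this section are taken with $\varphi=0$, so that $\beta=0$ and $f_t=-u_t$.

### 3.1 Two preliminary lemmas

**Lemma 3.2.** *If every bounded psh function on $\tilde X$ is constant, then $\Gamma$ has subexponential growth. In particular it is amenable.*

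*Proof.* By truncation, every nonpositive psh function is constant. Fix a relatively compact fundamental domain $D$, a finite symmetric generating set of $\Gamma$, and $\varepsilon>0$.

There is a $\delta\in(0,1)$ with the following property. If $v\le0$ is $\delta\omega$-psh and has mean $-1$ on $D$, then its mean on $sD$ is at most $-e^{-\varepsilon}$ for each generator $s$. Otherwise a sequence of counterexamples with $\delta\to0$ would have an $L^1_{\rm loc}$ limit point which is psh, nonpositive and nonconstant.

Take $U\supset\bar D$ and $t=\delta e^{-\varepsilon n}$, and let $a(\gamma)$ be the mean of $f_t$ on $\gamma D$. Then $a(1)=1$. If $a(\gamma)\ge t/\delta$, the property above applies to $u_t\circ\gamma/a(\gamma)$ and gives $a(\gamma s)\ge e^{-\varepsilon}a(\gamma)$. By induction, $a\ge e^{-\varepsilon n}$ on the ball $B_n\subset\Gamma$ of radius $n$. On the other hand,

$$E(u_t)-t^2\int f_t\,\omega^2=\int du_t\wedge d^cu_t\wedge(2t\omega+dd^cu_t)\ge0 .$$

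Thus $\sum_\gamma a(\gamma)\le Ct^{-2}$ by Lemma 2.3 c), and $|B_n|\le C\delta^{-2}e^{3\varepsilon n}$ for all $n$. ∎

**Lemma 3.3.** *Let $F$ be a nonconstant holomorphic function on $\tilde X$ such that $dF\wedge d(F\circ\gamma)=0$ for all $\gamma\in\Gamma$. Then $\Gamma$ has a planar representation.*

*Proof.* The form $dF$ defines a $\Gamma$-invariant foliation with discrete singular set. The complement $X'$ of this set is simply connected. Near a point of $X'$, choose a coordinate $z$ constant on the leaves. Then $F\circ\gamma=F_\gamma(z)$, with all the $F_\gamma$ holomorphic on one disc.

Consider germs at $0$ of families $(F_\gamma)_{\gamma\in\Gamma}$ of nonconstant functions holomorphic on a common disc, up to change of parameter. Call a germ primitive if it is not obtained from another one by substituting a function that vanishes to order at least $2$. Every germ comes from a unique primitive germ. Indeed, choose $z$ so that $F_1=\text{const}+z^k$, and divide by the group of $k$-th roots of unity that fix all the $F_\gamma$.

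The primitive germs form a Hausdorff complex curve. This is Weierstrass's construction of the Riemann surface of a multivalued function, branch points included. The group $\Gamma$ acts on this curve by permuting the indices, and we obtain an equivariant open holomorphic map from $X'$ onto a connected Riemann surface $\Sigma$.

Since $F_1$ defines a nonconstant holomorphic function on $\Sigma$, the universal cover $\tilde\Sigma$ is $\mathbb D$ or $\mathbb C$. Lift the map to $q:X'\to\tilde\Sigma$. The lift is equivariant for a homomorphism $\Gamma\to\operatorname{Aut}(\tilde\Sigma)$, and it extends to a holomorphic function on $\tilde X$ by Hartogs' theorem. If the homomorphism had finite image, $q$ would descend to a finite cover of $X$ and be constant, which it is not. ∎

### 3.2 Bounded potentials for closed positive currents

Until the end of the proof of Theorem 3.1, we assume its hypotheses.

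Since $\Gamma$ is nonamenable, the Laplacian of $\tilde X$ has a spectral gap on functions [Br81]. Let $G$ be the Green operator, normalized by $dd^c(G\mu)\wedge\omega=-\mu$. It is bounded from $H^{-1}(\tilde X)$ to $H^1(\tilde X)$. A *potential* is a function $G\mu\not\equiv\infty$ with $\mu$ a positive measure. We use the following classical facts (see [He62] for the potential theory of elliptic operators).

- A subharmonic function bounded above by a potential is nonpositive.
- If $w$ is bounded and psh, then $w\in H^1_{\rm loc}$ and $G(dd^cw\wedge\omega)\le\operatorname{osc}w$.
- (Domination principle.) If a nonnegative superharmonic function majorizes a bounded potential $G\mu$ at $\mu$-almost every point, then it does so everywhere.

Call a closed positive $(1,1)$-current $S$ on $\tilde X$ *dominated* if $S\le dd^cw$ for some bounded psh function $w$.

**Proposition 3.4.** *If $S$ is dominated, then $p=-G(S\wedge\omega)$ is a bounded psh function and $dd^cp=S$.*

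*Proof.* Let $S\le dd^cw$. After scaling we may assume $\operatorname{osc}w\le1$. Then $-1\le p\le0$ and $S\in H^{-1}_{\rm loc}$.

*Step 1. There are $\zeta_k\in C_c^2(\tilde X)$ with $0\le\zeta_k\le1$, tending to $1$ locally uniformly, such that the total variation of $dd^c\zeta_k\wedge S$ tends to $0$.*

Fix $U\Subset\tilde X$. By hypothesis and Lemma 2.3 c), $E(u_t)\to0$. Fix a small $t$. On a relatively compact neighbourhood of its support, $u_t$ is a decreasing limit of smooth $(t+\varepsilon_j)\omega$-psh functions $v_j$, with $\varepsilon_j$ decreasing to $0$ [BlKo07]. Put

$$g_j=\max(-v_j,0),\qquad \theta_j=(t+\varepsilon_j)\omega+dd^cv_j,\qquad \zeta=g_j^3 .$$

Then $0\le g_j\le f_t$, and $g_j\to1$ locally uniformly on $U$. The measure $dd^c\zeta\wedge S$ has integral $0$, and by (2.2) it is at least $-3g_j^2\theta_j\wedge S$. By Lemma 2.2 a), its total variation is at most

$$6\int g_j^2\,\theta_j\wedge dd^cw\le12\int f_t\,\theta_j^2 .$$

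The right side tends to $12E(u_t)$ as $j\to\infty$. This proves Step 1.

*Step 2. For $\zeta\in C_c^2(\tilde X)$ with $0\le\zeta\le1$, put $p_\zeta=-G(\zeta S\wedge\omega)$. Then*

$$\|\zeta S-dd^cp_\zeta\|_{L^2}^2\le2\int|dd^c\zeta\wedge S| . \tag{3.1}$$

First let $T$ be a smooth positive $(1,1)$-form with compact support, and let $p_T=-G(T\wedge\omega)$. The function $p_T$ and its derivatives are in $L^2$, so $\int(dd^cp_T)^2=0$. The form $\sigma=T-dd^cp_T$ satisfies $\sigma\wedge\omega=0$. Hence $\sigma\wedge\sigma=-|\sigma|^2\omega^2$, which fixes our normalization of the norm. Therefore

$$\|\sigma\|_{L^2}^2=2\int T\wedge dd^cp_T-\int T\wedge T\le2\int p_T\,dd^cT. \tag{3.2}$$

Now take a partition of unity $\chi_i$ subordinate to coordinate charts, and mollify each $\chi_i\zeta S$ in its chart. The sums are smooth positive forms $T_j$ supported in a fixed compact set. Both $\chi_i\zeta S$ and $dd^c(\chi_i\zeta S)=dd^c(\chi_i\zeta)\wedge S$ belong to $H^{-1}$. Hence $T_j\to\zeta S$ and $dd^cT_j\to dd^c\zeta\wedge S$ in $H^{-1}$, and $p_{T_j}\to p_\zeta$ in $H^1$.

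Passing to the limit in (3.2) bounds the left side of (3.1) by $2\langle p_\zeta,dd^c\zeta\wedge S\rangle$. Since $|p_\zeta|\le1$, this proves (3.1).

Finally, $p_{\zeta_k}\to p$ by dominated convergence and $\zeta_kS\to S$. By (3.1), $S=dd^cp$. ∎

### 3.3 Holomorphic forms

Let $\mathcal A$ be the space of differences of bounded psh functions on $\tilde X$. It is $\Gamma$-invariant. A smooth function of finitely many elements of $\mathcal A$ lies in $\mathcal A$, since on a bounded set it is a difference of convex functions increasing in each variable. An element of $\mathcal A$ which vanishes almost everywhere vanishes everywhere.

Let $\mathcal P\subset\mathcal A\otimes\mathbb C$ be the complex span of the functions given by Proposition 3.4. Every $q\in\mathcal P$ satisfies $q=-G(dd^cq\wedge\omega)$, and $|q|$ is bounded by a potential.

**Lemma 3.5.** *For $a,b\in\mathcal A$, one has $\partial a\wedge\partial b=0$ almost everywhere, and the current $a\,dd^cb$ is closed.*

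*Proof.* We may assume that $a$ and $b$ are bounded, nonnegative and psh. By hypothesis $(dd^c(a^2+b+b^2))^2=0$. Since $2\,da\wedge d^ca\le dd^ca^2$, we get

$$da\wedge d^ca\wedge dd^cb=0,\qquad da\wedge d^ca\wedge dd^cb^2=0 .$$

Let $a_j$ be local smooth psh approximations decreasing to $a$. The measures $da_j\wedge d^ca_j\wedge dd^cb$ tend to $0$. By Cauchy–Schwarz, $d(a_j\,dd^cb)=da_j\wedge dd^cb\to0$, so $a\,dd^cb$ is closed.

The measures $da_j\wedge d^ca_j\wedge db\wedge d^cb$ also tend to $0$. By Fatou's lemma, $\partial a\wedge\partial b=0$. ∎

In particular, let $u$ and $w$ be bounded psh functions. Then $\mathbf 1_{\{u<c\}}dd^cw$ and $\mathbf 1_{\{u\ge c\}}dd^cw$ are limits of closed currents of the form $\chi(u)\,dd^cw$. So they are dominated closed positive currents.

**Lemma 3.6.** *Either $\Gamma$ has a planar representation, or the following holds:*

$$\text{for all }a\in\mathcal A\otimes\mathbb C\text{ and }b\in\mathcal A\text{ there is }q\in\mathcal P\text{ with }a\,\partial b=\partial q. \tag{3.3}$$

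*Proof.* Let $a,b\in\mathcal A$. By Lemma 3.5, $\partial(a\,\partial b)=0$. Thus

$$R=\bar\partial(a\,\partial b)=\bar\partial a\wedge\partial b+a\,\bar\partial\partial b$$

is closed. Write $a$ and $b$ as differences of nonnegative bounded psh functions $v_i$. The real and imaginary parts of $R$ lie between $-dd^cw$ and $dd^cw$, where $w$ is a large multiple of $\sum(v_i+v_i^2)$. So $R$ is a linear combination of dominated currents, and Proposition 3.4 gives $q\in\mathcal P$ with $\bar\partial\partial q=R$.

The form $\eta=a\,\partial b-\partial q$ is then closed and holomorphic. By Lemma 3.5, $\eta\wedge\gamma^*\eta=0$ for all $\gamma$. If $\eta\ne0$ for some $a$ and $b$, Lemma 3.3 applies to a primitive of $\eta$. Otherwise (3.3) holds by linearity. ∎

From now on we assume (3.3). Taking $a=1$, we find that every bounded psh function $v$ satisfies

$$v=\sup v-G(dd^cv\wedge\omega). \tag{3.4}$$

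**Lemma 3.7.** *Let $u$ be bounded and psh with $\sup u=0$, and let $c<0$.*

*a) If the function $a$ in (3.3) vanishes on $\{u>c\}$, then so does $q$.*

*b) If $p\in\mathcal A$ and $dd^cp$ is carried by $\{u\ge c\}$, then $p$ is locally constant on the open set $\{u<c\}$.*

*Proof.* a) After scaling, assume $|q|^2\le1/2$. Almost everywhere on $\{u>c\}$ we have $\partial q=0$ and $da=0$. Hence $\bar\partial\partial q=\bar\partial a\wedge\partial b+a\,\bar\partial\partial b$ has no mass on that set.

Let $\chi\ge0$ be smooth, convex, and positive exactly on $(c,\infty)$. For $\varepsilon>0$ and $0<\delta\le\min(1/2,e^{c/\varepsilon})$, put

$$\ell=\log(|q|^2+\delta)\le0,\qquad W=\chi(u+\varepsilon\ell)\in\mathcal A .$$

By the chain rule, the restriction of $dd^c\ell$ to $\{u>c\}$ is the positive current $\delta(|q|^2+\delta)^{-2}\,i\partial\bar q\wedge\bar\partial q$. The functions $\chi'(u+\varepsilon\ell)$ and $\chi''(u+\varepsilon\ell)$ vanish off $\{u>c\}$. A second use of the chain rule gives $dd^cW\ge0$.

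On the other hand $0\le W\le\chi(\varepsilon\ell)\le C|q|$, because $\chi(\varepsilon\log\delta)=0$. So $W$ is bounded by a potential, and $W=0$. This means that $u+\varepsilon\ell\le c$. Letting $\delta\to0$ and then $\varepsilon\to0$, we get $u\le c$ wherever $q\ne0$.

b) Let $c_1<c$, and let $a=\chi_1(u)$, where $\chi_1\ge0$ is smooth and positive exactly on $(-\infty,c_1)$. Use (3.3) twice to write

$$a\,\partial p=\partial q,\qquad \bar q\,\partial p=\partial r,\qquad q,r\in\mathcal P .$$

By a), first $q$ and then $r$ vanish on the nonempty set $\{u>c_1\}$. In particular $\bar q\,dd^cp=0$. Applying $\bar\partial$ to the second equation gives

$$dd^cr=a\,dp\wedge d^cp\ge0 .$$

Thus $-r=G(a\,dp\wedge d^cp\wedge\omega)$ is a potential that vanishes somewhere. Its measure must be zero, so $dp=0$ on $\{u<c_1\}$. Now let $c_1\to c$. ∎

### 3.4 A character of the fundamental group

We continue to assume (3.3). For a nonempty connected open set $U\Subset\tilde X$, let $u_U$ be its extremal function. By Lemma 3.2 there is a nonconstant bounded psh function with supremum $0$, and a multiple of it is a competitor for $u_U$. Hence $u_U<0$ and $\sup u_U=0$.

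**Lemma 3.8.** *For $-1<c<0$ the set $\{u_U<c\}$ is connected. The current $dd^cu_U$ is carried by $\{u_U=-1\}$.*

*Proof.* Write $u=u_U$. If $\{u<c\}$ had a component not containing $U$, replacing $u$ by $c$ on that component would give a larger competitor. This proves connectedness.

The function $u$ is not identically $-1$ on $\{u<c\}$. Otherwise $\min(u,c)\in H^1_{\rm loc}$ would take exactly two values, each on a set of positive measure, which is impossible.

Let $p$ be the function given by Proposition 3.4 for $\mathbf 1_{\{u\ge c\}}dd^cu$. By Lemma 3.7 b), $p$ equals a constant $-M\le0$ on $\{u<c\}$. By (3.4), $u-p$ is psh and nonpositive. It is nonconstant and equals $M-1$ on $U$, so $M<1$.

Therefore $(u-p)/(1-M)$ is a competitor, and $u-p\le(1-M)u$. On $\{u<c\}$ this reads $M(1+u)\le0$, which forces $M=0$. Hence $dd^cu$ has no mass on $\{u\ge c\}$. Let $c\to-1$. ∎

**Lemma 3.9.** *If $U\subset U'$ and $s=-\sup_{U'}u_U$, then $u_{U'}=\max(u_U/s,-1)$.*

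*Proof.* Write $u=u_U$ and $w=u_{U'}$. The function $\max(u/s,-1)$ is a competitor for $w$, so it is $\le w$. If $s=1$, the lemma follows from $w\le u$. Assume $s<1$, let $-1<c<-s$, and choose $y\in U'$ with $u(y)>c$.

*Claim: $w=-1$ on $\{u<c\}$.*

For $0<\delta<1$ put $w_\delta=\max(w,-1+\delta)$. By (3.4), $w_\delta=p_1+p_2$, where $p_1$ and $p_2$ are given by Proposition 3.4 for the currents

$$\mathbf 1_{\{u<c\}}dd^cw_\delta\qquad\text{and}\qquad \mathbf 1_{\{u\ge c\}}dd^cw_\delta .$$

Both currents are carried by $\{w\ge-1+\delta\}$. By Lemmas 3.7 b) and 3.8, $p_i$ equals a constant $-M_i\le0$ on $U'$, and $M_1+M_2=1-\delta$.

By the same lemmas applied to $u$, we have $p_2=-M_2$ on all of $\{u<c\}$. On this set, which carries $dd^cp_1$, it follows that

$$-p_1=-w_\delta-M_2\le M_1\le M_1u/c .$$

By the domination principle, $-p_1\le M_1u/c$ everywhere. At $y$ this gives $M_1\le M_1u(y)/c$. Since $u(y)/c<1$, we get $M_1=0$. So $p_1=0$, and $w_\delta=-1+\delta$ on $\{u<c\}$. The claim follows on letting $\delta\to0$.

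Since $c<-s$ was arbitrary, $w=-1$ on $\{u<-s\}$. Let $\chi$ be smooth, convex and nondecreasing, with $\chi(x)=x$ for $x\ge c$ and $\chi\ge c-\varepsilon$. By (3.4), $-\chi(u)$ is a potential. By Lemma 3.8 its measure is carried by $\{u\le c\}$, where $w=-1$. The domination principle gives $(|c|+\varepsilon)w\le\chi(u)$ everywhere. Letting $\varepsilon\to0$ and $c\to-s$, we obtain $sw\le u$ on $\{u\ge-s\}$. ∎

*Proof of Theorem 3.1.* By Lemma 3.6 we may assume (3.3). Fix $U$ and let $u=u_U$. For $\gamma\in\Gamma$ we have $u\circ\gamma=u_{\gamma^{-1}U}$. Apply Lemma 3.9 to $U$ and to $\gamma^{-1}U$, with one connected set $U'$ containing both. This gives a number $\lambda(\gamma)>0$ such that

$$\max(u\circ\gamma,-\lambda(\gamma)\delta)=\lambda(\gamma)\max(u,-\delta)\qquad\text{for all small }\delta>0 .$$

The number $\lambda(\gamma)$ is unique, because $u<0$ and $\sup u=0$. It follows that $\lambda:\Gamma\to\mathbb R_{>0}$ is a homomorphism.

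Suppose $\lambda$ is trivial. Since $\Gamma$ is finitely generated, $\max(u,-\delta)$ is then $\Gamma$-invariant for small $\delta$. It descends to a nonconstant psh function on the compact surface $X$, which is absurd. So $\lambda$ has infinite image, and it defines a planar representation by dilations of $\mathbb C$. ∎

*Proof of Theorem B.* An infinite group with property (T) is nonamenable. Its solvable quotients are finite, and its isometric actions on the hyperbolic plane have fixed points [BHV08]. So it has no planar representation.

By Theorem 3.1 there are a psh function $v$ of oscillation at most $1$ and a compact set $L$ with $(dd^cv)^2(L)>0$. Let $u$ be the extremal function of a connected open set $U\Subset\tilde X$ containing $K\cup L$. Part a) is clear, and c) is Proposition 2.6. By Lemma 2.3 c), $(dd^cu)^2$ is supported in $\bar U$. By Lemmas 2.2 b) and 2.3 c), its mass is at least $\frac16(dd^cv)^2(L)$. ∎

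**Example.** Let $X$ be the product of a curve of genus at least $2$ and an elliptic curve. Then $\Gamma$ is nonamenable, but bounded psh functions on $\tilde X=\mathbb D\times\mathbb C$ do not depend on the second variable. So the hypothesis on planar representations cannot be dropped from Theorem B.

## 4. The weakened Shafarevich conjecture for plurisubharmonic functions

For groups with an infinite linear image we use the following result.

**Theorem 4.1** ([EKPR12], Theorem 1). *Let $H_m\subset\Gamma$ be the intersection of the kernels of all representations $\Gamma\to GL_m(A)$, where $A$ ranges over the $\mathbb C$-algebras of finite type. Then $Y_m=\tilde X/H_m$ is holomorphically convex.*

The functions provided by this theorem are constant on the orbits of $H_m$, which may be infinite. Proposition 2.6 will give convexity along those orbits. We first record an algebraic fact. By a surface group we mean the fundamental group of a closed orientable surface of genus at least $1$.

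**Lemma 4.2.** *Let $N$ be a normal subgroup of $\Gamma$ which is virtually $\mathbb Z^k$, and assume that $\Gamma/N$ is virtually a surface group. If $k=0$, then $\Gamma$ is linear. If $k\ge1$, then $N$ has infinite image in some linear representation of $\Gamma$.*

*Proof.* An extension of a surface group by a finite group is virtually a surface group. Indeed, the extension becomes central on a subgroup of finite index, and its class then dies on a covering of suitable degree. This settles $k=0$.

For $k\ge1$, apply this remark to $\Gamma/M$, where $M\cong\mathbb Z^k$ is characteristic and of finite index in $N$. We obtain a subgroup $\Gamma'\subset\Gamma$ of finite index which is an extension of a surface group $\pi$ by $M$. Put $V=M\otimes\mathbb R$. By Poincaré duality, $H^2(\pi,V)$ is the space of coinvariants of $V$. If it is zero, $\Gamma'$ acts affinely on $V$ with $M$ acting by translations.

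Otherwise, push the extension out along a nonzero invariant linear form $V\to\mathbb R$. The line $H^2(\pi,\mathbb R)$ is spanned by a class pulled back from $\mathbb Z^2$. So the resulting central extension maps to the real Heisenberg group or to $\mathbb R^3$, injectively on its central subgroup $\mathbb R$.

In both cases $M$ has infinite image in a linear representation of $\Gamma'$. Induce this representation to $\Gamma$. ∎

**Proposition 4.3.** *If $\Gamma$ has a complex linear representation with infinite image, then $\tilde X$ has a quasi-exhaustion.*

*Proof.* Choose $m$ so that the Cartan–Remmert reduction $Y_m\to R$ has target of the largest possible dimension. This dimension is $1$ or $2$. Let $\varphi$ be the pullback to $\tilde X$ of a smooth strictly psh exhaustion $\ge0$ of the Stein space $R$. It is admissible. If $\dim R=2$, then $(dd^c\varphi)^2\ne0$, and Proposition 2.6 applies with $v=\varphi$.

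Assume $\dim R=1$. The group $\Gamma/H_m$ acts properly on $R$, and passing to the quotient gives a fibration $X\to B$ onto a curve, with connected fibres. Let $F$ be a general fibre and $N$ the image of $\pi_1(F)$ in $\Gamma$. Then $N$ is normal, and $\Gamma/N$ is the orbifold fundamental group of $B$ determined by the multiple fibres (see [CKO03]).

For $m'\ge m$, the reduction of $Y_{m'}$ is also a curve, so $Y_{m'}$ is covered by compact curves. These map into fibres of $Y_m\to R$, and hence into fibres of $X\to B$. Therefore $N$ has finite image in $\Gamma/H_{m'}$, and so in every linear representation of $\Gamma$. In particular $\Gamma/N$ is infinite, and thus virtually a surface group.

If $N$ is finite, then $\Gamma$ is linear by Lemma 4.2. By Theorem 4.1, $\tilde X$ is then holomorphically convex and has a psh exhaustion.

If $N$ is infinite, Lemma 4.2 shows that it is not virtually $\mathbb Z$ or $\mathbb Z^2$. By Varopoulos' theorem [VSC92], the Galois cover $\tilde F\to F$ with group $N$ is not parabolic. This means that, for a fixed disc $D_0\subset\tilde F$, the Dirichlet integrals of compactly supported functions equal to $1$ on $D_0$ have a positive lower bound.

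Over a small general closed disc $\Delta\subset B$ the fibration is smoothly trivial. A component of its preimage in $\tilde X$ is therefore diffeomorphic to $\Delta\times\tilde F$, with uniformly equivalent metrics on the fibres. On this component $\varphi$ is a strictly subharmonic function of the base variable. Fix a connected open set $U\Subset\tilde X$ containing $\Delta\times D_0$.

For large $c$, consider the functions $u_t$ and $f_t$ attached to $U\Subset\Omega_c$ in subsection 2.2. The function $f_t^{3/2}$ has compact support and equals $1$ on $U$. Fubini's theorem and Lemma 2.2 a) give

$$0<\kappa\le\int f_t\,df_t\wedge d^cf_t\wedge dd^c\varphi\le(c+1)E(u_t),$$

with $\kappa$ independent of $t$. By Lemma 2.3 c), the extremal function $u$ satisfies $(dd^cu)^2(\bar U)>0$. Since $u$ is bounded on $\Omega_c$, Proposition 2.6 applies with $L=\bar U$. ∎

**Theorem A.** *The universal cover of every smooth projective surface has a quasi-exhaustion.*

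*Proof.* If $\Gamma$ is finite there is nothing to prove. By Proposition 4.3, we may assume that $\Gamma$ is infinite and that all its complex linear representations have finite image. In particular it has no planar representation.

If $\Gamma$ is nonamenable, Theorem 3.1 gives a bounded psh function with nonzero Monge–Ampère measure. Proposition 2.6 then applies with $\varphi=0$.

If $\Gamma$ is amenable, it does not have property (T). By the theorem of Mok and Korevaar–Schoen ([Mo95], [KoSc97]), there is a nonconstant pluriharmonic map $\Phi$ from $\tilde X$ to a real Hilbert space, equivariant for an affine isometric action of $\Gamma$. The function $\varphi=\|\Phi\|^2$ is admissible, and in an orthonormal basis

$$dd^c\varphi=2\sum_k i\,\partial\Phi_k\wedge\bar\partial\Phi_k .$$

Suppose $(dd^c\varphi)^2=0$. Then the closed holomorphic forms $\partial\langle\Phi,\xi\rangle$, with $\xi$ in the Hilbert space, have pairwise zero wedge products. They form a nonzero $\Gamma$-invariant space, so Lemma 3.3 gives a planar representation, which is excluded. Hence $(dd^c\varphi)^2\ne0$, and Proposition 2.6 applies with $v=\varphi$. ∎

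For a compact set $K\subset\tilde X$, let

$$\hat K=\{x\in\tilde X: v(x)\le\textstyle\sup_Kv\text{ for all psh functions }v\text{ on }\tilde X\}.$$

This hull contains every compact holomorphic curve with nonempty boundary in $K$, and every connected chain of compact curves that meets $K$.

**Corollary 4.4.** *Let $X$ be a smooth projective surface and $K\subset\tilde X$ a compact set. Then $\operatorname{vol}(\hat K\cap B(x,1))\to0$ as $x\to\infty$ in $\tilde X$.*

*Proof.* Let $\psi$ be a quasi-exhaustion. It is bounded on $\hat K$. If the corollary failed, there would be a bounded set $D$ and distinct $\gamma_j\in\Gamma$ with $\operatorname{vol}(D\cap\gamma_j^{-1}\hat K)$ bounded away from zero. Along a subsequence, $\psi\circ\gamma_j\to\infty$ almost everywhere. This contradicts dominated convergence. ∎

**Remark.** Three questions are left unanswered. The first is whether the exceptional set in Theorem A can be chosen independently of the sequence; this would follow from a sufficient rate of convergence in (2.5). The second is whether $\hat K$ is compact when $\tilde X$ contains no infinite chain of compact curves. The third is whether Theorem A holds in higher dimensions. Dimension two is essential to our proofs of Proposition 3.4 and Lemma 3.5.
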